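\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\BHR{\mathop{\rm BHR}}
\def\eps{\varepsilon}

\begin{document}

\title[The Buratti-Horak-Rosa conjecture for few lengths]{The Buratti-Horak-Rosa conjecture\\ for lists with few distinct elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Buratti-Horak-Rosa conjecture predicts which lists are the lists of edge-lengths of a Hamiltonian path of the complete graph on $\Z_v$. We prove it for every list whose underlying set has the form $\{x,y,x+y\}$, with no restriction on the order or on the multiplicities. This includes all the lists $\{1^a,x^b,(x+1)^c\}$. We also prove it for every list with $k$ distinct elements, all coprime to $v$, provided that $v>(Ck^7)^k$, where $C$ is an absolute constant. Hence, for each $k$, Buratti's original conjecture has at most finitely many exceptions with $k$ distinct lengths.
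\end{abstract}

\maketitle

\section{Introduction}

Let $K_v$ be the complete graph on $\Z_v=\{0,1,\ldots,v-1\}$. The edge $[x,y]$ has \emph{length} $\min(|x-y|,v-|x-y|)$. In a list (that is, a multiset) of lengths, exponents record multiplicities, and the distinct elements form the \emph{underlying set}. A \emph{realization} of a list $L$ is a Hamiltonian path of $K_v$ whose list of edge-lengths is $L$.

A list of $v-1$ integers from $\{1,\ldots,\lfloor v/2\rfloor\}$ is \emph{admissible} if it contains at most $v-d$ multiples of $d$ for each divisor $d$ of $v$. Only admissible lists have realizations. Buratti conjectured the converse for $v$ prime, and Horak and Rosa \cite{HR} for all $v$; the formulation below comes from \cite{PP1}.

\begin{conj}[M. Buratti, P. Horak and A. Rosa]\label{BHR}
Every admissible list has a realization.
\end{conj}

We write $\BHR(L)$ for this assertion about a single list $L$. A\u{g}{\i}rseven and Ollis \cite{AO2} singled out the following case, which still contains Buratti's conjecture.

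\begin{conj}[O. A\u{g}{\i}rseven and M.A. Ollis]\label{coprime}
$\BHR(L)$ holds if all the elements of $L$ are coprime to $v$.
\end{conj}

Conjecture \ref{BHR} is known for at most two distinct lengths \cite{DJ,HR}, for $v\leq 37$ \cite{MP}, and for several small underlying sets, among them all triples with largest element at most $7$ \cite{CO,OPPS2,PP1}. Ollis, Pasotti, Pellegrini and Schmitt \cite{OPPS} studied the lists $\{1^a,x^b,(x+1)^c\}$. Their main theorem requires $a$ to be at least roughly $2x$ or $3x$, depending on $b$ and $c$. A\u{g}{\i}rseven and Ollis \cite{AO1} lowered the requirement to $a\geq x+1$. They also proved Conjecture \ref{coprime} for these lists when $v\geq 2x^2+13x+11$ \cite{AO1} and when $x\leq 15$ \cite{AO3}. For a general list $\{1^a,x^b,y^c\}$ it suffices that $a\geq x+y-1$, and Conjecture \ref{coprime} is known for various families of pairs $(x,y)$ and orders $v$; see \cite{AO2,AO3}.

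Our first result removes all the extra hypotheses from the main theorem of \cite{OPPS} and from its later improvements.

\begin{thm}\label{tri}
Let $L=\{x^a,y^b,z^c\}$ be an admissible list such that $x\pm y\pm z\equiv 0\pmod v$ for some choice of signs. Then $\BHR(L)$ holds. In particular, it holds for every admissible list $\{1^a,x^b,(x+1)^c\}$.
\end{thm}

Our second result allows any number of lengths and assumes no relation among them.

\begin{thm}\label{few}
There is an absolute constant $C$ with the following property. If $L$ is an admissible list with $k$ distinct elements, then $\BHR(L)$ holds in each of the following cases:
\begin{itemize}
\item[(1)] all the elements of $L$ are coprime to $v$, and $v>(Ck^7)^k$;
\item[(2)] some element of largest multiplicity is coprime to $v$, and $v\geq Ck^7\max(L)$.
\end{itemize}
\end{thm}

So, for each $k$, Conjecture \ref{coprime} has at most finitely many exceptions with $k$ distinct lengths. To our knowledge this is new already for $k=3$. For a prime $v$, the theorem covers all the lists with at most $(\frac17-o(1))\log v/\log\log v$ distinct elements, and all those with $\max(L)\leq (v/C)^{1/8}$. We do not settle the small orders for general triples, and we have not optimized the constants. Remark \ref{sharp} shows that deleting the coprimality assumptions from Theorem \ref{few} would amount to proving Conjecture \ref{BHR} in full.

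Section \ref{sec:tools} collects the basic operations, and Theorem \ref{tri} is proved in Section \ref{sec:tri}. Section \ref{sec:dom} treats lists in which one element accounts for nearly all the entries. Theorem \ref{few} is proved in Section \ref{sec:few}.

\section{Some methods to build and modify realizations}\label{sec:tools}

For $g\in\Z_v$, a \emph{$g$-edge} is an edge $[u,u+g]$, so $g$ and $-g$ name the same length. Multiplying all the vertices by a unit of $\Z_v$ turns a realization of a list into a realization of the correspondingly multiplied list.

\subsection{Three local operations}

Let $P$ be a Hamiltonian path with an end $e$, and let $w\neq e$ be a vertex not adjacent to $e$ in $P$. The \emph{rotation} at $w$ adds $[e,w]$ and deletes the first edge of the subpath from $w$ to $e$. The result is a Hamiltonian path with the same opposite end. This operation is due to P\'osa \cite{Posa}.

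Suppose that the last two edges of $P$ are $g$-edges and that its last two vertices are $u$ and $u+g$. Suppose also that $P$ contains the edge $[u+y,u+y+g]$, disjoint from these vertices. An \emph{insertion} removes $u$ and $u+g$ from the end of $P$ and places them between $u+y$ and $u+y+g$. It trades two $g$-edges for two $y$-edges. The idea is that of the function $\vartheta_x$ of \cite{OPPS}.

A \emph{switch} replaces two edges $[u,u+g]$ and $[u+h,u+h+g]$ of a graph by $[u,u+h]$ and $[u+g,u+g+h]$. Suppose that the components of the graph are cycles and at most one path. If the two old edges lie in different components, then the switch merges those components and preserves all the degrees.

\begin{lem}\label{exchange}
Let $g,y,h\in\Z_v$, where $2g\neq0$ and none of $y$, $h$, $h-y$ belongs to $\{0,\pm g\}$. Write $E(u)=[u,u+g]$, and let $P$ be a Hamiltonian path containing
$$E(u+y),\qquad E(u+ig),\qquad E(u+h+ig)\qquad (i=-1,0,1).$$
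Then we obtain a Hamiltonian path with the same ends by replacing $E(u)$ and $E(u+y)$ by $[u,u+y]$ and $[u+g,u+g+y]$, and possibly two more of these edges by two $h$-edges.
\end{lem}

\begin{proof}
Switch $E(u)$ and $E(u+y)$. The new edges were not in $P$, since $u$ and $u+g$ were incident only with $g$-edges. If the result is not a path, it consists of a path and a cycle, and $u$ and $u+g$ lie in different components. By the hypotheses, $E(u\pm g)$ and the three edges $E(u+h+ig)$ are still present. The latter three lie in one component, and $E(u+jg)$ lies in the other for some $j=\pm1$. Switch $E(u+jg)$ and $E(u+h+jg)$.
\end{proof}

\begin{rem}\label{signs}
Let $2g,2y\neq0$ and $y\notin\{0,\pm g\}$. We use the lemma in two ways.
\begin{itemize}
\item[(1)] If $2y\neq\pm g$, we may take $h=-y$. The number of $y$-edges then grows by $2$ or $4$.
\item[(2)] If $2s\neq0$ and $s\notin\{\pm g,\pm y\}$, we may take $h=s$ or $h=-s$. Indeed, if both $s-y$ and $-s-y$ were in $\{\pm g\}$, then $2s=0$ or $2y=0$. The number of $y$-edges then grows by exactly $2$.
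\end{itemize}
\end{rem}

\subsection{Strips}

A \emph{strip} is a graph with vertices $w_0,\ldots,w_{N-1}$, whose edges are the \emph{rails} $[w_i,w_{i+2}]$ and the \emph{rungs} $[w_i,w_{i+1}]$. Such a rung is of kind $1$ if $i$ is even, and of kind $2$ if $i$ is odd. Related zigzag paths appear in \cite{AO3,OPPS}.

\begin{lem}\label{strip}
A strip has a Hamiltonian path starting at $w_0$, with $r$ rungs of kind $1$ and $s$ rungs of kind $2$, in each of the following cases:
\begin{itemize}
\item[(1)] $N=2n$ and $0\leq s<r\leq n$;
\item[(2)] $N=2n$ and $1\leq r=s\leq n-2$;
\item[(3)] $N=2n+1$, $0\leq r\leq s\leq n$ and $s\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
A path that covers exactly $w_0,\ldots,w_i$ and ends at $w_i$ can be extended by $[w_i,w_{i+1}]$ or by $[w_i,w_{i+2},w_{i+1},w_{i+3}]$. Each extension uses one rung and changes the parity of $i$, and the two extensions use rungs of different kinds. So we can prescribe the word formed by the kinds of the rungs. The word $(12)^j$ advances the index by $2j$. After it, the word $1^\ell$ advances the index by at most $2\ell$, and the word $2^\ell$ by at most $2\ell+1$.

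If we stop at $w_i$ with $i\leq N-2$, we can complete the path: follow the rails to the end, cross $[w_{N-2},w_{N-1}]$, and return along the rails to $w_{i+1}$. This last rung is of kind $1$ if $N$ is even, and of kind $2$ if $N$ is odd.

Use the word $(12)^s1^{r-s-1}$ in case (1), and $(12)^{s-1}2$ in case (2). In case (3) use $(12)^r2^{s-r-1}$ if $r<s$, and $(12)^{r-1}1$ if $r=s$. The index reached is at most $2r-2$, $2s+1$ and $2s-1$ in the three cases respectively, so it never exceeds $N-2$.
\end{proof}

\section{On the lists whose underlying set is $\{x,y,x+y\}$}\label{sec:tri}

We rely on two known results.

\begin{thm}[\cite{HR}]\label{two}
Every admissible list with at most two distinct elements has a realization.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3(3)]{AO1}}]\label{AO}
If $y\geq2$ and $a\geq y+1$, then every admissible list $\{1^a,y^b,(y+1)^c\}$ has a realization.
\end{thm}

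Let $L$ be as in Theorem \ref{tri}. By Theorem \ref{two} we may assume that $x,y,z$ are distinct and all occur, so that $v\geq6$. The hypothesis is symmetric in $x,y,z$, so we may also assume that
$$a\geq\max(b,c).$$
This normalization was suggested, in the coprime case, in \cite{AO2}. Put $d=\gcd(v,x)$.

\subsection{Case $d=1$}

\begin{prop}\label{d1}
If $d=1$, then $L$ has a realization.
\end{prop}

\begin{proof}
After multiplication by $x^{-1}$, the other two lengths differ by one. So we may suppose that $L=\{1^a,y^b,(y+1)^c\}$, with $y\geq2$ and $v\geq 2y+2$. By Theorem \ref{AO} we may assume that $a\leq y$, and then $b,c\leq y$.

Let $w_{2i}=i$ and $w_{2i+1}=y+1+i$. Take $N=2y+2$ if $c>b$, and $N=2y+1$ otherwise. This gives a strip on $\{0,\ldots,N-1\}$ whose rails have length $1$, and whose rungs of kinds $1$ and $2$ have lengths $y+1$ and $y$. Apply Lemma \ref{strip}(1) or (3) with $(r,s)=(c,b)$. If $N<v$, precede the resulting path by $N,N+1,\ldots,v-1$.
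\end{proof}

\begin{ex}
For $L=\{1^5,6^5,7^4\}$ the construction gives $[13,14,0,7,1,8,2,9,3,10,4,5,6,12,11]$.
\end{ex}

\subsection{Case $d\geq2$}

Put $n=v/d\geq2$. We choose the names and the signs so that $b\geq c$ and $z=x+y$ in $\Z_v$. Admissibility gives $\gcd(d,y)=1$ and $b+c\geq d-1$. Hence each vertex can be written uniquely as $(i,j)=ix+jy$, with $i\in\Z_n$ and $0\leq j<d$. The vertices with a given $j$ form \emph{row} $j$. The \emph{gap} between rows $j$ and $j+1$ is crossed by $n$ $y$-edges $[(i,j),(i,j+1)]$ and by $n$ $z$-edges $[(i,j),(i+1,j+1)]$.

Call a pair $(\beta,\gamma)$ \emph{good} if $0\leq\beta,\gamma\leq n$ and $\beta+\gamma\geq1$, and it is not the case that $\beta=\gamma\geq n-1$.

\begin{lem}\label{rows}
If $(\beta,\gamma)$ is good, then two consecutive rows can be covered by a path that starts at any prescribed vertex and consists of $\beta$ $y$-edges, $\gamma$ $z$-edges and some $x$-edges.
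\end{lem}

\begin{proof}
Apply Lemma \ref{strip}(1) or (2) to one of the strips
$$(0,j+1),(0,j),(1,j+1),(1,j),\ldots\qquad\textrm{and}\qquad(0,j),(1,j+1),(1,j),(2,j+1),\ldots$$
Their rungs of kind $1$ are $y$-edges and $z$-edges, respectively. Translation by $x$ and the reflection $u\mapsto(2j+1)y-u$ preserve lengths, and together they act transitively on the vertices of the two rows.
\end{proof}

\begin{prop}\label{d2}
If $d\geq2$, then $L$ has a realization.
\end{prop}

\begin{proof}
If $d=2$, then $2b+c\leq2n-1$ and $n\geq3$. So $(b,c)$ is good and Lemma \ref{rows} applies.

Let $d\geq3$. We label each of the first $d-2$ gaps with $y$ or $z$, and declare it \emph{full} or \emph{single}, with at least one gap single. A full gap will use all $n$ of its edges with the given label, and a single gap just one. Let $(\beta,\gamma)$ be the numbers of $y$-edges and $z$-edges left over.

If $(\beta,\gamma)$ is good, then $L$ has a realization. Indeed, we may put the full gaps first, say $F$ of them. Their edges form $n$ disjoint paths from row $0$ to row $F$, each being the translate of the previous one by $x$. Join these by $x$-edges, alternately in the two extreme rows, to get a path with an end in row $F$. From that end cross the single gaps, running through each intermediate row by $x$-edges. Cover the last two rows by Lemma \ref{rows}.

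Start with all $d-2$ gaps single. As $b+c\geq d-1$, they can be labelled so that $\beta,\gamma\geq0$ and $\beta+\gamma\geq1$. While $(\beta,\gamma)$ is not good and at least two gaps are single, make one of them full. Give it a label of which at least $n$ copies are left over, if there is one; otherwise $\beta=\gamma=n-1$, and we keep its label. This preserves $\beta,\gamma\geq0$ and $\beta+\gamma\geq1$. So we are done, unless we reach $F=d-3$ with a pair that is not good. In that situation
$$\beta+\gamma=3n-2-a.$$

Suppose that $\beta=\gamma\geq n-1$. Then $a\leq n$. Since $3a\geq dn-1$, we get $d=3$, $a=n$ and $\beta=\gamma=n-1$. Changing the label of the single gap makes the pair good.

Otherwise $\max(\beta,\gamma)\geq n+1$, so that $b,c\leq a\leq2n-3$. One of the labels is then on no full gap, and the other is on at most one. Hence either $d=4$ and $b,c\geq n$, or $d=3$ and $b\geq n+1$.

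If $d=4$, cover rows $0$ and $1$ using the good pair $(n,n-1)$, by a path with an end in row $1$. Cross to row $2$ by a $z$-edge. The remaining pair $(b-n,c-n)$ has sum $2n-1-a$, which lies between $2$ and $n-1$, so it is good.

If $d=3$, write $b=n+m$ with $m\geq1$. From $a\geq b$ we get $c\leq n-1-2m$. If $m=1$, labelling the single gap with $y$ leaves the good pair $(n,c)$. If $m\geq2$, let $t$ be the odd one of $m$ and $m+1$. Then
$$c<n-m-2\leq b-2t\leq n-t.$$
Run along row $0$ from $(0,0)$ to $(n-t,0)$. Traverse the last $t$ columns alternately up and down, using $2t$ $y$-edges. As $t$ is odd, this ends at $(n-1,2)$, from which we step to $(0,2)$. Finally, apply Lemma \ref{strip}(1) with $(r,s)=(b-2t,c)$ to the strip $(0,2),(0,1),\ldots,(n-t-1,2),(n-t-1,1)$.
\end{proof}

\begin{ex}
For $v=21$ and $(x,y,z)=(3,1,4)$, the last construction realizes $\{3^9,1^9,4^2\}$ as
$$[0,3,6,9,12,13,14,17,16,15,18,19,20,2,1,5,4,8,11,10,7].$$
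\end{ex}

\begin{proof}[Proof of Theorem \rm{\ref{tri}}]
Combine Theorem \ref{two} with Propositions \ref{d1} and \ref{d2}.
\end{proof}

\section{On the lists with a dominant element}\label{sec:dom}

Horak and Rosa \cite{HR} proved Buratti's conjecture when all but at most four entries of the list are equal. For bounded $k$, the next result allows a positive proportion of other entries, of any lengths.

\begin{prop}\label{dom}
There is an absolute constant $C_1$ with the following property. Let $L$ be a list of $v-1$ lengths with $k$ distinct elements, in which exactly $T$ entries differ from $1$. If $v\geq C_1k^3T$, then $L$ has a realization.
\end{prop}

\begin{proof}
Assume $T\geq1$ and put $t=3T$. Starting from $[v-1,\ldots,1,0]$, we trade $1$-edges for the other entries. A length of odd multiplicity contributes one \emph{single} entry, and the remaining entries are grouped in equal \emph{pairs}. A \emph{tail} is a terminal subpath made of $1$-edges.

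Suppose that a path has the tail $[\ell-1,\ldots,1,0]$ and that $2\leq y<\ell$. The rotation at $y$ trades a $1$-edge for a $y$-edge and leaves a tail with $y$ vertices inside the old one. So any set of distinct lengths smaller than $\ell$ can be introduced in decreasing order. (This nested construction goes back to \cite{HR}.)

Choose $\theta=v/2-jt$, with $0\leq j<k$, so that no length of $L$ lies in $(\theta-t,\theta]$. Introduce the singles larger than $\theta$. The path now has a tail with $\ell\geq\lfloor\theta\rfloor$ vertices. This tail and all the $1$-edges of $K_v$ missing from the path lie in an arc of at most $v/2+2$ vertices. After a translation and a reflection, the tail is $[\ell-1,\ldots,0]$, ending at $0$, and the arc runs from $-\alpha$ to $\beta$. Here $\alpha\geq1$, $\beta\geq\ell-1$ and $\alpha+\beta\leq v/2+1$. Hence $\beta\leq v/2$ and $\alpha\leq kt$.

Let $z_0\geq z_1\geq\cdots$ be the lengths, one for each pair, of the pairs of length at least $(k+1)t$. For $i=0,1,\ldots$ insert the vertices $2i$ and $2i+1$ into the edge $[v+2i-z_i,\,v+2i+1-z_i]$. These edges are distinct and lie between $\beta$ and $v-\alpha$, so they are available. The tail loses at most $T$ vertices. The remaining singles are at most $\theta-t$, so they can now be introduced as before.

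It remains to introduce the pairs of length $y<(k+1)t$. The missing $1$-edges lie in at most $2k$ arcs of at most $t$ vertices each. If $C_1$ is large, we can therefore give each such $y$ its own arc of $100kt$ vertices, along which the path still uses all the $1$-edges. Reserve $y+2$ consecutive vertices $u,\ldots,u+y+1$ at one end of this arc.

While at least four copies of $y$ are missing, apply Lemma \ref{exchange} with $(g,h)=(1,-y)$ in the rest of the arc. There are fewer than $T$ applications, each needing seven edges and deleting at most four. So at most $28T$ positions are ever blocked, and a free one exists. If two copies of $y$ are still missing at the end, reverse the subpath $[u+1,\ldots,u+y]$.
\end{proof}

\section{On the lists with few distinct elements}\label{sec:few}

Let $\|\cdot\|$ denote the distance to the nearest integer. Both parts of Theorem \ref{few} will follow from the next statement.

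\begin{thm}\label{general}
There is an absolute constant $C$ with the following property. Let $L$ be a list of $v-1$ lengths with $k$ distinct elements, and let some element of largest multiplicity be coprime to $v$. If there is an integer $\lambda$ such that $0<\|\lambda y/v\|\leq 1/(Ck^7)$ for all $y\in L$, then $L$ has a realization.
\end{thm}

The plan is to divide $\Z_v$ into zones, one for each frequent length, and to build a path that uses almost only that length in its zone. The two ends of the path are then used to correct parities, and Lemma \ref{exchange} corrects the multiplicities.

We will choose a small absolute constant $\eta$, and then $C$ large in terms of $\eta$. The constants implied by $O(\cdot)$ are absolute and depend on neither. Put $\eps=1/(Ck^7)$. Let $a_y$ be the multiplicity of $y$, and let $A$ be the second largest multiplicity. By Proposition \ref{dom}, applied after multiplication by a unit, we may assume that
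\begin{equation}\label{A}
A\geq v/(C_1k^4).
\end{equation}
Call $y$ \emph{heavy} if $a_y\geq\eta A/k$, and \emph{light} otherwise. The set $S$ of heavy lengths has at least two elements and generates $\Z_v$. The number $\Lambda$ of light entries is at most $\eta A$.

\subsection{Heights}

Represent each length by the element $y\in\Z_v$ for which $\lambda y/v\equiv\theta_y\pmod 1$ with $0<\theta_y\leq\eps$. Note that $2y\neq0$.

Let $\Gamma$ be the subgroup of $\Z_v\times\R$ generated by the pairs $(g,\theta_g)$ with $g\in S$; we identify $g$ with this pair. The second coordinates of the elements of $\Gamma$ form a group $\alpha\Z$ with $\alpha>0$. The \emph{height} of $u\in\Gamma$ is the integer $\bar u$ such that its second coordinate is $\alpha\bar u$. All the heights are attained equally often, say $f$ times.

The projection $\Gamma\to\Z_v$ is onto. Its kernel is generated by an element $(0,D)$, where $D$ is a positive integer. So the vertices of $K_v$ have heights modulo $N=D/\alpha$. We have $v=fN$, and $\lambda u/v\equiv\alpha\bar u\pmod1$ for every vertex $u$. Put
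$$M=\max_{g\in S}\bar g,\qquad \mu=fM.$$
Since $\alpha M\leq\eps$, we have $M\leq\eps N$ and $\mu\leq\eps v$. For large $C$ we also have the following fact.
\begin{itemize}
\item[($*$)] If a nonempty sum of distinct lengths of $L$ has height congruent to $s$ modulo $N$, where $|s|=O(kM)$, then $s>0$.
\end{itemize}
Indeed, $\alpha s$ is congruent modulo $1$ to the sum of the corresponding $\theta_y$. Both numbers are smaller than $1/2$ in absolute value, so they are equal.

A \emph{slab} is the set of vertices whose heights lie in a given interval. Its \emph{width} is the length of the interval, and distances are also measured by height. A slab of width less than $N$ is identified with a slab of $\Gamma$, so the words ``higher'' and ``lower'' make sense in it. A vertex $u$ is \emph{$g$-pure} in a graph if its neighbours are exactly $u\pm g$. If all the vertices of a slab are $g$-pure, the cosets of $\langle g\rangle$ in $\Gamma$ cross it as disjoint paths, which we call \emph{strands}.

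\begin{rem}\label{ascend}
Suppose that a Hamiltonian path has an end $e\in\{t,t\pm g\}$. Suppose also that, in the slab under consideration, the vertices higher than $t$ are incident only with $g$-edges. If $\bar y>\bar g$, then $t'=e+y$ is higher than $t$. So the rotation at $t'$ trades a $g$-edge for a $y$-edge, and afterwards the same hypotheses hold with $t'$ in place of $t$. Such rotations can therefore be repeated. The same is true in the downward direction.
\end{rem}

\subsection{Three constructions}

We use the elementary fact that a connected Cayley graph of a finite abelian group has a Hamiltonian path; see, for instance, \cite{CQ}.

\begin{lem}\label{merge}
Let $H$ be a spanning subgraph of $K_v$ whose components are cycles and at most one path. Suppose that all the vertices of a slab of width $10M$ are $g$-pure, where $g\in S$. Then all the components meeting the slab can be merged by at most $\mu$ switches inside it, involving only heavy lengths.
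\end{lem}

\begin{proof}
Let the heights of the slab be $[0,10M]$. Take a Hamiltonian path in the Cayley graph of $\Gamma/\langle g\rangle$ with respect to $S$; this group has order $f\bar g\leq\mu$. The $j$th edge of this path joins two cosets $u+\langle g\rangle$ and $u+s+\langle g\rangle$, with $s\in\pm S$. Choose $u$ with $\bar u\in[M,2M)$ if $j$ is odd, and with $\bar u\in[6M,7M)$ if $j$ is even.

The edges $[u,u+g]$ and $[u+s,u+s+g]$ obtained in this way are all distinct. Go through these pairs in turn, switching a pair whenever its edges lie in different components. Components are never split, so in the end all the strands lie in one component.
\end{proof}

Call $g\in S$ \emph{odd} or \emph{even} according to the parity of its number of strands, $f\bar g$.

\begin{lem}\label{junction}
For distinct $g,h\in S$ there is a graph on $\Gamma$, using only heavy lengths, such that:
\begin{itemize}
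\item[(1)] the vertices of height at most $-10M$ are $g$-pure, those of height at least $10M$ are $h$-pure, and every component is infinite;
\item[(2)] every vertex has degree $2$, except for one vertex $e$ of degree $1$ when $g$ and $h$ have different parities;
\item[(3)] some component is unbounded both above and below.
\end{itemize}
If the parities are different, we may require instead of {\rm(3)} that:
\begin{itemize}
\item[(3$'$)] $e$ is adjacent to $e-g$, and every vertex lower than $e$ is $g$-pure.
\end{itemize}
\end{lem}

\begin{proof}
We first work in a single coset $o+\langle g,h\rangle$. Its \emph{window} $W$ consists of its vertices $u$ with $0\leq\bar u-\bar o<\bar g+\bar h$. From each $u\in W$ with $\bar u-\bar o<\bar g$ draw the ray $u,u-g,u-2g,\ldots$. From each other $u\in W$ draw the ray $u,u+h,u+2h,\ldots$. These rays partition the coset.

Map $u\in W$ to $u+g$ if $\bar u-\bar o<\bar h$, and to $u-h$ otherwise. Among the pairs $(i,j)\in\Z^2$ with $0\leq i\bar g+j\bar h<\bar g+\bar h$ there is exactly one for each value of $i-j$. Writing $u=o+ig+jh$, the map increases $i-j$ by one. So it permutes $W$ in a single cycle, which has length at least $3$ because $g\neq h$. No edge of this cycle belongs to a ray, and some edge of it joins a descending ray to an ascending one.

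Add a maximum matching of the cycle containing such an edge; this gives (3). If $|W|$ is even, all the degrees are now $2$. We then repeat the construction in every coset, with $\bar o\in[0,M)$.

If $|W|$ is odd, one vertex has degree $1$, and a translation moves it to any prescribed vertex of any coset. A Hamiltonian path in the Cayley graph of $\Gamma/\langle g,h\rangle$ lets us pair off all the cosets but at most one, each pair being $u+\langle g,h\rangle$ and $u+s+\langle g,h\rangle$ with $\bar u\in[0,M)$ and $s\in\pm S$. Place the two vertices of degree $1$ at $u$ and $u+s$, and join them. The number of cosets is $f(\bar g+\bar h)/|W|$, so one is left over exactly when $g$ and $h$ have different parities. In it, we place the vertex $e$ of degree $1$ at a height in $[-5M,-4M)$, below the other windows. This proves (1)--(3). For (3$'$), use in the last coset the matching that omits $o$, and take $e=o$.
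\end{proof}

From now on let $R=100M$.

\begin{lem}\label{jump}
Let $P$ be a Hamiltonian path with an end $e$, let $y$ be light, and put $w=e+y$. Suppose that all the vertices of the slab $I$ with heights $[\bar w-5M,\bar w+R+10M]$ are $g$-pure, where $g\in S$. Then there is a Hamiltonian path that contains $[e,w]$ and otherwise differs from $P$ only in $O(M)$ edges of heavy lengths inside $I$. It has the same opposite end as $P$, and its new end has height in $[\bar w+R,\bar w+R+2M]$.
\end{lem}

\begin{proof}
Suppose that $\bar g<M$. Rotate at $w$, and then apply Remark \ref{ascend} repeatedly with a heavy length of height $M$. Each of these further rotations raises the end by at least $1$ and by less than $2M$, so we can stop in the required range.

Suppose that $\bar g=M$, and take $h\in S\setminus\{g\}$. Then $h\notin\langle g\rangle$ in $\Gamma$, since $0<\bar h\leq\bar g$. Add $[e,w]$ and delete $[w,w+g]$. If the result is disconnected, it consists of a cycle through $w$ and a path ending at $w+g$. The strand of $w+h$ lies in one of the two. So for $u=w-g$ or for $u=w+105g$, the edges $[u,u+g]$ and $[u+h,u+h+g]$ lie in different components, and we switch them.

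We now have a Hamiltonian path ending with $[w+105g,\ldots,w+2g,w+g]$. For $j=1,3,\ldots,99$, insert the vertices $w+jg$ and $w+(j+1)g$ into the edge $[w+jg+h,\,w+(j+1)g+h]$. The new end is $w+101g$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \rm{\ref{general}}]
Let $p$ and $q$ be two lengths with the largest multiplicities, named so that $\bar p\leq\bar q$. Put
$$\Delta=c_1k^2\mu,\qquad B=c_2(\Lambda+k\Delta),$$
where $c_1$ and $c_2$ are large absolute constants, fixed below before $\eta$. By \eqref{A} and $\mu\leq\eps v$, we can take $C$ so large that $k\Delta\leq\eta A/10$. Then $\Delta\leq a_g/10$ for all $g\in S$, and $B\leq2c_2\eta A$.

A light length of odd multiplicity is \emph{short} if its height is congruent to an integer in $[1,R]$, which we then take as its height. Otherwise it is \emph{long}. Let $y_1,\ldots,y_r$ be the long lengths, and let $\sigma_i$ be the height of $y_1+\cdots+y_i$. The \emph{deficit} of a length $y$ is $a_y$ minus the current number of $y$-edges.

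\smallskip\noindent\emph{Step 1: a first path.}
Partition $\Z_v$ into slabs $Z_g$, for $g\in S$, called \emph{zones}. Their intended sizes are $a_g-2\Delta$ for $g\neq p,q$, and $a_q-B$ for $q$. The zone $Z_p$ takes the rest, which is at least $A$. Arrange the zones cyclically so that those of each parity are consecutive, with $Z_p$ the highest among those of its parity.

If both parities occur, the parity changes at the top of $Z_p$ and at one other boundary, and we put the latter at height $0$. Otherwise we put the top of $Z_p$ at height $0$. Move each nonzero boundary by $O(k^2M)$ so that its distance from every $\sigma_i$ exceeds $10^4kM$.

Use the $g$-edges in $Z_g$, and a translate of the graph of Lemma \ref{junction} around each boundary. If both parities occur, use (3$'$) at the top of $Z_p$; everywhere else use (3). In each zone apply Lemma \ref{merge} to the slab between $10M$ and $20M$ above its bottom. By (1), every component meets one of these slabs. By (3), consecutive zones are connected across all the boundaries but at most one. So the resulting graph is connected.

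If both parities occur, it is a Hamiltonian path. Call its end near height $0$ $e_1$, and call its end near the top of $Z_p$ $e_2$. Otherwise it is a Hamiltonian cycle. In that case choose $e_2$ with height in $[-12M,-11M)$, put $e_1=e_2+p$, and delete $[e_1,e_2]$.

In both cases $|\bar e_1|\leq20M$, and every vertex of $Z_g$ at distance more than $20M$ from the boundaries is $g$-pure. Let $X$ be the slab extending from $500kM$ below the top of $Z_p$ to $20M$ above it. The end $e_2$ is adjacent to $e_2-p$, and the vertices of $X$ lower than $e_2$ are $p$-pure.

\smallskip\noindent\emph{Step 2: the long lengths.}
Starting at $e_1$, apply Lemma \ref{jump} to $y_1,\ldots,y_r$ in turn. Let $w_i$ and $I_i$ be the vertex and the slab of the $i$th application. We must check that $I_i$ is still pure when it is needed. We have
$$\bar w_i\equiv\bar e_1+\sigma_i+\rho_1+\cdots+\rho_{i-1}\pmod N,\qquad\textrm{where } R\leq\rho_j\leq R+2M.$$
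By the choice of the boundaries, $I_i$ is at distance more than $500kM$ from each nonzero boundary.

If $I_i$ met the slab $[-500kM,20M]$, then $\sigma_i$ would be congruent to an integer $s$ with $|s|=O(kM)$ and $s\leq45M-(i-1)R$. By ($*$) we would have $s>0$. So $i=1$ and $y_1$ would be short, a contradiction.

If $I_i$ met $I_j$ with $j<i$, then $\sigma_i-\sigma_j$ would be congruent to an integer $s$ with $|s|=O(kM)$ and $s\leq R+15M-(i-j)R$. By ($*$) we would have $i=j+1$ and $0<s\leq15M$, so $y_i$ would be short.

Hence all the applications are legitimate, and they do not affect $e_2$ or the vertices of $X$ below it.

\smallskip\noindent\emph{Step 3: parities of the low lengths.}
Every length whose deficit is now odd is heavy or short, so it has height in $[1,R]$. For each such $y\neq p$ with $\bar y\leq\bar p$, do the following at the current end $e$ in $X$: add $[e,e-y]$ and delete $[e-y,e-y-p]$. The new end is $e-y-p$, and the vertices of $X$ below it are again $p$-pure.

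Cycles may appear, but every component continues to meet the lowest slab $\Sigma$ of width $10M$ in $X$. Indeed, each component changed by such a move contains $e$ or $e-y-p$. Both vertices are joined to $\Sigma$ by descending strands, since $y\notin\langle p\rangle$ in $\Gamma$.

So, after these moves, Lemma \ref{merge} applied to $\Sigma$ restores a Hamiltonian path. Switches preserve the parities of all the deficits. Hence every length $y\neq p$ with odd deficit now satisfies $\bar p<\bar y\leq R$.

Call an edge \emph{regular} if, for some $g\in S$, it is a $g$-edge with both ends in $Z_g$. So far the sizes of the zones have been altered by $O(k^2\mu)$, and $O(k\mu)$ edges have been changed. Choose $c_1$ so that at most $\Delta$ regular edges are missing from the path, and so that the number of $g$-edges is within $\Delta$ of the intended size of $Z_g$ for each $g\in S$. In particular, the heavy lengths other than $p$ and $q$ have deficits in $[\Delta,3\Delta]$.

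\smallskip\noindent\emph{Step 4: the pairs.}
Let $y\neq p,q$ have deficit at least $2$. Choose $u\in Z_p$, and let $Z_g$ be the zone of $w=u+y$. We require $u$ and $w$ to be at distance more than $5M$ from the boundaries and from $X$. We also require the regular edges needed below, of which there are at most $14$, to be in the path. We add exactly two $y$-edges as follows, choosing signs by Remark \ref{signs}(2).
\begin{itemize}
\item[(a)] If $g=p$, apply Lemma \ref{exchange} at $u$ with the triple $(p,y,\pm q)$. This is always the case when $y$ is heavy.
\item[(b)] If $g\neq p$ and $g\neq\pm2p$, first apply Lemma \ref{exchange} at $w$ with the triple $(g,p,-p)$. This creates the edge $[w,w+p]$. Then proceed as in (a).
\item[(c)] If $g=\pm2p$, then $g=2p$, by comparing heights. Replace $[u,u+p,u+2p,u+3p]$ by $[u,u+2p,u+p,u+3p]$, which creates the edge $[u,u+g]$. Then apply Lemma \ref{exchange} at $w$ with the triple $(g,-y,\pm p)$.
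\end{itemize}
Each operation changes $O(1)$ edges, deletes only edges of heavy lengths, and preserves all the parities. No length other than $y$, $p$ and $q$ has a net gain, and in (a) only $p$-edges are deleted.

Treat the light lengths first and then the heavy ones, until every length other than $p$ and $q$ has deficit $0$ or $1$. This takes $O(\Lambda+k\Delta)$ operations, with an implied constant independent of $c_2$. Choose $c_2$ so that the deficit of $q$, initially at least $B-\Delta$, remains nonnegative. Then apply Lemma \ref{exchange} in $Z_p$, away from $X$, with the triple $(p,q,-q)$ until the deficit of $q$ is at most $3$. This is allowed, since $\bar p\leq\bar q$ gives $2q\neq\pm p$.

It remains to see that a suitable $u$ always exists. There are $O(B)$ operations in all, so at any time $O(B)$ regular edges are missing. Each of them excludes $O(1)$ choices of $u$, and the distance requirements exclude $O(k\mu)$ more. The total is $O(B)=O(\eta A)$. For small $\eta$ this is less than $A-\Delta\leq|Z_p|$.

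\smallskip\noindent\emph{Step 5: the last entries.}
The deficits of the lengths other than $p$ are now nonnegative, with sum at most $k+3$. Those with positive deficit have height in $(\bar p,R]$, with one possible exception: $q$ may have deficit $2$ and $\bar q=\bar p$. Let $e$ be the end in $X$. The vertices between $e$ and $\Sigma$ are still $p$-pure.

In the exceptional case, rotate at $t_1=e-q$ and then at $t_2=e'-q$, where $e'=t_1\pm p$ is the new end. The vertex $t_2$ is lower than $e$ and different from $t_1$, so both rotations trade a $p$-edge for a $q$-edge. Afterwards the vertices between $t_2$ and $\Sigma$ are incident only with $p$-edges.

In either case, the downward form of Remark \ref{ascend} introduces all the remaining entries at the expense of $p$-edges. The moves of Steps 3 and 5 lower the end by at most $2kM+(k+3)(R+M)$ in total, so they stay above $\Sigma$. Every length other than $p$ now has the correct multiplicity. Since the path has $v-1$ edges, so does $p$.
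\end{proof}

\begin{proof}[Proof of Theorem \rm{\ref{few}}]
We may take the constant $C$ of Theorem \ref{general} to be an integer. In case (2), use $\lambda=1$. In case (1), put $Q=Ck^7$. Dirichlet's theorem on simultaneous approximation gives an integer $\lambda$ with $1\leq\lambda\leq Q^k<v$ and $\|\lambda y/v\|\leq1/Q$ for all $y\in L$; this is the usual rectification argument, see \cite{BLR}. None of these distances is zero, because each $y$ is coprime to $v$. So Theorem \ref{general} applies.
\end{proof}

\begin{rem}\label{sharp}
Let $L_0$ be an admissible list for the order $d$, and let $v$ be a large multiple of $d$. The list $L=L_0\cup\{d^{v-d}\}$ is admissible for the order $v$ and satisfies both inequalities of Theorem \ref{few}. A realization of $L$ has only $d-1$ edges between different cosets of $\langle d\rangle$, so it enters each coset exactly once. Reducing it modulo $d$ gives a realization of $L_0$. Hence either part of Theorem \ref{few}, without its coprimality assumption, would imply Conjecture \ref{BHR} for all orders.
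\end{rem}

\end{document}
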